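\documentclass{article}
\usepackage{fullpage,amsmath,amssymb,amsthm,mathrsfs}
\usepackage[linesnumbered,ruled,vlined]{algorithm2e}
\SetKwInput{KwData}{Input}
\SetKwInput{KwResult}{Output}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}[proposition]{Lemma}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\RR}{\mathbb R}
\newcommand{\CC}{\mathbb C}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\FF}{\mathbb F}
\newcommand{\cH}{\mathcal H}
\newcommand{\cM}{\mathcal M}
\newcommand{\cO}{\mathcal O}
\newcommand{\sZ}{\mathscr Z}
\newcommand{\bg}{\mathbf g}
\newcommand{\eps}{\varepsilon}
\newcommand{\Ot}{\widetilde O}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\rk}{rk}

\title{Computing the Real Isolated Points of an Algebraic Hypersurface\\ in Almost Cubic Time}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
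Let $f$ be an integer polynomial in $n$ variables, of degree $d$ and bit size $\tau$. We give a probabilistic algorithm that finds all isolated real zeros of $f$ in $(n^{O(n)}d^{3n+1}\tau)^{1+\delta}$ bit operations, for any fixed $\delta>0$. A variant for small degrees takes $((4d)^{4n+1}\tau)^{1+\delta}$ bit operations. No assumption is made on $f$. The algorithm uses no roadmap. It rests on a uniform radius at which isolation can be tested, and on a bound for the number of isolated points in terms of a Hilbert function. Together they reduce the problem to $O(n\log d)$ sampling problems.
\end{abstract}

\section{Introduction}

Let $n,d\ge2$, and let $f\in\ZZ[x_1,\dots,x_n]$ be a nonzero polynomial of degree at most $d$ whose coefficients have at most $\tau$ bits. Write $\cH\subset\CC^n$ for its zero set and $V=\cH\cap\RR^n$. The task is to compute the set $\sZ(\cH)$ of isolated points of $V$.

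\paragraph*{Motivation}
Once rigid motions are factored out, the rigid configurations of a mechanism are the isolated real solutions of its constraints. This application led Le, Safey El Din and de Wolff \cite{LSW} to the problem. Sums of squares reduce any real algebraic set to the case considered here.

\paragraph*{State-of-the-art}
Quantifier elimination \cite{BPR} solves the problem in $d^{O(n^2)}$ arithmetic operations. The probabilistic algorithm of \cite{LSW} computes a finite set of candidates and sorts them out with a roadmap, in $(nd)^{O(n\log n)}$ operations in $\QQ$. That paper also points out that testing a small sphere around each candidate should give $d^{O(n)}$. Le's thesis \cite{Le} attains such a bound. Its estimate, which we quote from memory, is $\Ot(64^nd^{8n})$ operations in $\QQ$, plus real root isolation. We know of no better bound for general $n$. These estimates do not charge for the size of the numbers.

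For comparison, \cite{EGS} finds one point in each component of a \emph{smooth} hypersurface in $\Ot(d^{3n+1}\tau)$ bit operations. For plane curves, the whole topology can be computed in $\Ot(d^6+d^5\tau)$ bit operations \cite{MSW}, and we do not improve on this when $n=2$.

\paragraph*{Main result}
To a finite set $P\subset\CC^n$ defined over $\QQ$ and an integer linear form $\ell$ we attach the polynomials
\[
w=\prod_{p\in P}(T-\ell(p)),\qquad v_i=\sum_{p\in P}p_i\,\frac{w}{T-\ell(p)}\quad(1\le i\le n).
\]
If $\ell$ is injective on $P$, then $p_i=(v_i/w')(\ell(p))$, and we call these data a \emph{parametrization} of $P$.

\begin{theorem}\label{thm:main}
Fix $\delta>0$. There is a probabilistic algorithm which, given $f$, returns with probability at least $3/4$ a parametrization of a finite subset of $\cH$ containing $\sZ(\cH)$, and a list of rational boxes, one for each point of $\sZ(\cH)$ and meeting $V$ in that point only. It uses
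\[
O\Big(\big(\min\{\,n^{Cn}d^{3n+1},\ (4d)^{4n+1}\,\}\cdot\tau\big)^{1+\delta}\Big)
\]
bit operations, where $C$ is an absolute constant.
\end{theorem}

Thus the exponent of $d$ drops from $8n$ to essentially $3n+1$, with all bit costs included. The second term of the minimum improves on $64^nd^{8n}$ down to $d=2$.

The proof has two geometric ingredients. The first is a radius $r$, with about $d^{n+1}\tau$ bits, such that every component of $V$ either is a point at distance more than $r$ from the rest of $V$, or has diameter more than $r$. General separation bounds \cite[Theorem 2]{JPT} have $d^{2n}$ in this place. The sphere test suggested in \cite{LSW}, run at this radius, gives the second term of the minimum.

For the first term, we test many candidates with a single polynomial system, obtained by interpolation through the candidates. This can fail only on a subset with a small Hilbert function. The second ingredient shows that such a subset contains few isolated points, and lets us discard most of it without any test. Each round then halves the number of candidates.

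We also need fast subroutines for singular systems and for real roots, and we prove the versions that we use. They build on the lifting techniques of \cite{GLS} and on Pan's factorization algorithm \cite{Pan}. They also use the methods of Kedlaya and Umans \cite{KU}, which were applied to generic systems in \cite{HL} and to bivariate systems in \cite{MS}.

\paragraph*{Structure of the paper}
Section~\ref{sec:geo} contains the geometric results. Section~\ref{sec:algo} describes the algorithms and proves them correct. Section~\ref{sec:cost} bounds their cost, and Section~\ref{sec:open} says what remains open.

\section{The geometry of the problem}\label{sec:geo}

Put $D=(4d)^n$. The notation $\Ot$ hides powers of the logarithms of the parameters. In particular it hides polynomial factors in $n$.

Random integers are drawn from $\{1,\dots,\Lambda\}$, and random primes from $[\Lambda,2\Lambda]$, where $\Lambda$ is a large fixed power of $n^nD\tau$. A choice will fail only if it takes one of $\Xi$ forbidden values, annihilates a nonzero polynomial of degree at most $\Xi$, or divides a nonzero integer with at most $\Xi$ bits. Here $\Xi=(n^nD\tau)^{O(1)}$ does not depend on the exponent in $\Lambda$, and there are at most $\Xi$ choices. So all choices succeed with probability at least $3/4$. A statement about \emph{random} data is meant outside these failure events.

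A finite set $P\subset\CC^m$ defined over $\QQ$ has \emph{height} at most $H$ if, for each $i$, the primitive integer multiple of $\prod_{p\in P}(T-p_i)$ has Mahler measure at most $2^H$. Subsets defined over $\QQ$ inherit this bound. The leading coefficient of an integer polynomial, times the product of some of its roots, is an algebraic integer bounded by the Mahler measure. Let $\lambda$ be the product of the $m$ leading coefficients. Then, for integer polynomials $\phi_p$ of degree at most $j$,
\begin{equation}\label{eq:height}
\lambda^j\prod_{p\in P}\phi_p(p)\ \text{ is an algebraic integer of modulus at most }\ 2^{mjH}\prod_{p\in P}\|\phi_p\|_1 .
\end{equation}
In particular, for a random $\ell$, the polynomials $w,v_i$ have a common denominator and numerators of $\Ot(H+|P|)$ bits.

\subsection{Candidates for isolated points}\label{ssec:cand}

Let $e_1,\dots,e_m$ be positive multiples of $4$, and give $x_j$ the weight $1/e_j$. A system $\bg=(g_0,g_1,\dots)$ of at most $m+1$ polynomials in $\ZZ[x_1,\dots,x_m]$ has \emph{format} $(e_1,\dots,e_m)$ if all its monomials have weight at most $1/4$. Let $\sigma$ bound its bit size, and put $\Delta=\prod_j(e_j-1)$ and $G=\sum_ig_i^2$. Following a standard deformation technique \cite{BPR,JPT}, consider the equations
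\[
E_j=\partial_jG+\eps\,(x_j^{e_j-1}-a_j)=0\qquad(1\le j\le m).
\]
They define the critical points of $G+\eps\Phi$, where $\Phi=\sum_j(x_j^{e_j}/e_j-a_jx_j)$. Let $J$ be the Jacobian matrix of $E$ with respect to $x$, and put $t=1/\eps$.

The monomial $x_j^{e_j-1}$ has larger weight than all others in $tE_j$. Hence $\ZZ[a,t][x]/(tE)$ is free of rank $\Delta$ over $\ZZ[a,t]$. Let $\chi_h(T)$ be the characteristic polynomial of an element $h$ of this algebra.

Let $x$ be a complex solution with $X=\max_j|x_j|^{e_j}\ge1$. The equation for an index attaining the maximum gives $X^{1/2}\le|a|+\Gamma|t|$, where $\Gamma=\max_j\|\partial_jG\|_1$. So every solution satisfies
\begin{equation}\label{eq:root}
|x_j|\le(1+|a|+\Gamma|t|)^{1/2}.
\end{equation}
Consequently $\chi_h$ has degree at most $\Delta\deg h$ in $(a,t)$. By Cauchy's inequalities, its bit size is $\Ot(\Delta(\sigma\deg h+\log\|h\|_1))$, also after $a$ is specialized at random.

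A \emph{branch} is a solution of $E=0$ in Puiseux series in $\eps$. We write $\ord$ for the order in $\eps$; the order of a vector is the least order of its entries. A branch $y$ is \emph{bounded} if $\ord y\ge0$.

\begin{lemma}\label{lem:jac}
For a random $a$ there are $\Delta$ distinct branches. If $y\ne y'$ are bounded branches, then $\ord(y-y')\le m$. Every bounded branch satisfies $\ord\det J(y)\le m$.
\end{lemma}

\begin{proof}
If no $a_j$ vanishes, the solutions at $t=0$ are distinct, and so are the branches.

Treat $a$ first as a vector of indeterminates. The derivations $\partial/\partial a_j$ act on the coefficients of a branch, and do not decrease orders. Differentiating $E(y)=0$ gives $J(y)\,\partial y/\partial a=\eps\,\mathrm{Id}$. Therefore
\begin{equation}\label{eq:jac}
\ord\det J(y)+m\min(0,\ord y)\le m .
\end{equation}
With new variables $U_0,\dots,U_m,U'$, form
\[
\Pi=\prod_y\Big(\det J(y)\big(U_0+\textstyle\sum_jU_jy_j^m\big)+U'\eps^m\Big).
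\]
This is a polynomial in $a,U,U',\eps^{\pm1}$, of degree $\Delta^{O(1)}$ in $a$. By Gauss's lemma, \eqref{eq:jac} holds for all branches if and only if $\ord\Pi=\ord\Pi|_{U'=0}$. This equality survives every specialization of $a$ that does not annihilate the lowest coefficient of $\Pi|_{U'=0}$. The last claim follows.

Finally, expand $E(y')=0$ at $y$ and multiply by the adjugate of $J(y)$. This gives $\ord\det J(y)+\ord(y'-y)\ge2\ord(y'-y)$.
\end{proof}

Fix a random $a$. Call a branch $y$ \emph{admissible} if it is bounded and $\ord g_i(y)\ge1/2$ for all $i$. Let $Q(\bg)$ be the set of limits at $\eps=0$ of the admissible branches.

\begin{proposition}\label{prop:sample}
The set $Q(\bg)$ is defined over $\QQ$, has at most $\Delta$ points, and has height $\Ot(\Delta\sigma)$. It consists of zeros of $\bg$, and meets every bounded connected component of the real zero set of $\bg$.
\end{proposition}

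\begin{proof}
Galois conjugation of the coefficients preserves admissibility. The leading coefficient of $\chi_{x_i}$ with respect to $t$ is a nonzero integer polynomial divisible by $\prod_{q\in Q(\bg)}(T-q_i)$. This bounds the height. Limits of admissible branches are clearly zeros of $\bg$.

Let $K$ be a compact semi-algebraic neighborhood of a bounded component, containing no other real zero. For small $\eps>0$, the minimum of $G+\eps\Phi$ on $K$ is $O(\eps)$, so it is attained in the interior of $K$. A semi-algebraic choice of minimizers is a real bounded branch $y$ with $\sum g_i(y)^2=O(\eps)$. It is admissible, and its limit lies in the component.
\end{proof}

For a finite set $S\subset\CC^n$, let $\rk S$ be the dimension of the space of functions on $S$ induced by polynomials of degree at most $d$. The next result is in the spirit of Walsh's bounds on numbers of components \cite{Walsh}. Its proof uses B\'ezoutians.

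\begin{proposition}\label{prop:hilbert}
Let $S\subset\cH$ be finite and defined over $\QQ$. Let $I$ be the space of rational polynomials of degree at most $d$ that vanish on $S$. Let $\bg=(g_0,\dots,g_n)$ consist of random elements of $I$ with integer coefficients, taken in the format $(4d,\dots,4d)$. Then
\[
S\cap\sZ(\cH)\subset Q(\bg)\qquad\text{and}\qquad|Q(\bg)|\le(4n)^n\rk S .
\]
\end{proposition}

\begin{proof}
The space $I$ defines a rational map from $\CC^n$ to a projective space. The closure of its image has dimension at most $n$ and degree at most $d^n$. By the theory of Chow forms, $n+1$ random hyperplanes have no common point on it. By compactness, each $g\in I$ then satisfies $|g|\le C_g\max_i|g_i|$ on $\CC^n$, for some constant $C_g$.

Since $f\in I$, the real zero set of $\bg$ lies in $V$. It contains $S\cap\RR^n$, so Proposition~\ref{prop:sample} gives the inclusion. The inequality also shows that $\ord g(y)\ge1/2$ for all $g\in I$ and all admissible branches $y$.

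Put $K=4n$. Let $W$ be the span of the products $x^\beta g^K$ of degree at most $Kd$, where $g\in I$. Write an exponent $\alpha$ with $|\alpha|\le Kd$ as $K\alpha'+\beta$, with $0\le\beta_j<K$. If $x^{\alpha'}$ is a leading monomial of $I$ for a graded order, then $x^\alpha$ is a leading monomial of $W$. Hence $W$ has codimension at most $K^n\rk S$ in $\QQ[x]_{\le Kd}$.

Let $\cO$ be the ring of Puiseux series of nonnegative order. For an admissible branch $y$, Taylor's formula gives $E(x)=M_y(x)(x-y)$, where $M_y$ is a matrix over $\cO[x]$ with entries of degree at most $4d$, and $M_y(y)=J(y)$. The polynomial $B_y=\det M_y$ has degree at most $Kd$ and vanishes at every other branch. By Lemma~\ref{lem:jac}, $\ord B_y(y)\le n$.

Suppose that there are more than $K^n\rk S$ admissible branches. Then some combination $B=\sum c_yB_y$ with $\min_y\ord c_y=0$ vanishes modulo $W$. Since $B$ has coefficients in $\cO$ and $W$ is defined over $\QQ$, we have $B\in W\otimes\cO$. So $\ord B(y)\ge K/2=2n$ at every admissible branch. But $\ord B(y)\le n$ when $\ord c_y=0$, a contradiction.
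\end{proof}

\subsection{Simplification: a uniform radius}

We use the following case of \cite[Theorem 1]{JPT}. Let an algebraic subset of $\RR^m$ be defined by $s$ integer polynomials, of degree at most an even number $e$ and with coefficients bounded by $A\ge2m+2s$. Let $F$ be a polynomial obeying the same bounds. Then the minimum of $F$ on a compact component is either zero or at least $(16Ae^m)^{-m(2e)^m}$ in absolute value.

\begin{proposition}\label{prop:gap}
There is an explicit $r=2^{-\kappa}$, with $\kappa=\Ot(dD\tau)$, such that every $p\in V$ satisfies one of the following:
\begin{enumerate}
\item the closed ball $\overline B(p,r)$ meets $V$ only in $p$;
\item the connected component of $p$ in $V$ is not contained in $\overline B(p,r)$.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $F=x_0^df(x/x_0)$, and let $\widehat V$ be its zero set on the unit sphere $\mathbb S\subset\RR^{n+1}$. The critical set of $F|_{\mathbb S}$ is defined by equations of degree at most $d$, and $F$ is constant on each of its components. By the bound just quoted, there is an explicit $c=2^{-\Ot(dD\tau)}$ such that $F|_{\mathbb S}$ has no critical value with $0<|F|\le c$.

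The gradient flow therefore retracts $\{|F|\le c\}\subset\mathbb S$ onto $\{|F|\le\eta\}$, for every $0<\eta<c$. A compact semi-algebraic set is a retract of one of its neighborhoods. So there is a continuous retraction $\rho:\{|F|\le c\}\to\widehat V$.

The map $\psi(x)=(1,x)/\sqrt{1+|x|^2}$ is $1$-Lipschitz, and identifies $V$ with $\widehat V\cap\{x_0>0\}$. The form $F$ is $d\|f\|_1$-Lipschitz on the unit ball. Choose $r\le c/(d\|f\|_1)$. Then $\rho\circ\psi$ is defined on $B=\overline B(p,r)$.

Suppose that the component $Z$ of $p$ lies in $B$. Then $\psi(Z)$ is a component of $\widehat V$, so it contains the connected set $\rho(\psi(B))$. Thus $\psi^{-1}\rho\psi$ retracts $B$ onto $Z$ and fixes $V\cap B$. Hence $V\cap B=Z$, and $Z$ is contractible.

Assume that $Z$ has dimension $j\ge1$, and triangulate it. By Sullivan's theorem \cite[\S11.2]{BCR}, the link of any point of a real algebraic set has even Euler characteristic. Applied to an interior point of a $(j-1)$-simplex, this shows that the simplex is a face of an even number of $j$-simplices. The sum of all $j$-simplices is then a nonzero class in $H_j(Z;\ZZ/2)$. This contradicts contractibility, so $Z=\{p\}$.
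\end{proof}

\subsection{Identification of isolated points}\label{ssec:ident}

In this subsection, $P\subset\cH$ is a nonempty set defined over $\QQ$, with at most $D$ points and height $\Ot(D\tau)$. Put $k=2(4n)^n$. Let
\[
c=\sum_{i=1}^{|P|}\lambda_i^{k(d+1)},
\]
where the $\lambda_i$ are random affine forms in $x$. We lift each $p\in P$ to $\hat p=(p,c(p))$, and call the new coordinate $z$.

Let $\cM(a,b)$ be the space of polynomials of degree at most $a$ in $x$ and at most $b$ in $z$. Call $p$ \emph{separated} if some complex $h_p\in\cM(2d,k-1)$ equals $1$ at $\hat p$ and $0$ at all other lifted points. Let $P_1$ be the set of separated points, and $P_0=P\setminus P_1$. Both sets are defined over $\QQ$.

\begin{lemma}\label{lem:sep}
We have $\rk P_0\le|P|/k$.
\end{lemma}

\begin{proof}
Call a set $B$ independent if $\rk B=|B|$. For $j=1,\dots,k$, let $B_j$ be a maximal independent subset of $P\setminus(B_1\cup\dots\cup B_{j-1})$. The sizes $|B_j|$ are nonincreasing, so $|B_k|\le|P|/k$. Let
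\[
S=\{p\in P:\rk(B_k\cup\{p\})=|B_k|\}.
\]
Then $\rk S=|B_k|$ and $P\setminus S\subset B_1\cup\dots\cup B_{k-1}$. Some polynomial $\phi$ of degree at most $d$ vanishes on $S$ and nowhere on $P\setminus S$. It suffices to show that $P\setminus S\subset P_1$.

Let $p\in P\setminus S$. Choose an affine form $l$ that vanishes at $p$ and at no other point of $P$. Choose $h_j$ of degree at most $d$, equal to $1/l$ on $B_j\setminus\{p\}$. Then $\phi\prod_{j<k}(1-lh_j)$ vanishes on $P\setminus\{p\}$ but not at $p$. Hence every function on $P\setminus S$ is induced by a polynomial of degree at most $k(d+1)$. Such polynomials are spanned by $k(d+1)$-th powers of affine forms, and $|P|$ powers suffice on $P\setminus S$.

So for some complex choice of the $\lambda_i$, we have $c=j$ on $B_j\setminus S$ for every $j<k$. For this choice, the elements of $\cM(d,k-1)$ take arbitrary values on the lift of $P\setminus S$. This property is the nonvanishing of a minor, of degree at most $k^2(d+1)|P|$ in the coefficients of the $\lambda_i$. It therefore holds for a random choice. Multiplying by $\phi$ gives the polynomials $h_p$.
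\end{proof}

\begin{lemma}\label{lem:minors}
Let $\phi_1,\dots,\phi_M\in\ZZ[x]$ have degree at most $j$ and bit size $\Ot(j)$. Let $X=(\phi_i(p))$, with rows indexed by $P$, and fix a basis $\mathcal C$ among its columns. The following hold for some explicit $\sigma=\Ot(jD\tau)$.
\begin{enumerate}
\item The entries of $X$ have modulus at most $2^\sigma$.
\item A vector of $\ker X$ is obtained from its coordinates outside $\mathcal C$, called \emph{free}, by a rational matrix with common denominator and numerators at most $2^\sigma$.
\item If the indicator vector of a point lies in the column space, it equals $Xh$ for some $h$ with $\|h\|_\infty\le2^\sigma$.
\end{enumerate}
\end{lemma}

\begin{proof}
By \eqref{eq:height}, $\lambda^j$ times any minor of $X$ is an algebraic integer of modulus at most $2^\sigma$. This gives (1). The conjugates of a minor are, up to sign, minors on the same columns. A nonzero algebraic integer has a conjugate of modulus at least $1$. So $|\lambda^j\det X_{B,\mathcal C}|\ge1$ for some set $B$ of rows, and Cramer's rule gives (3).

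The kernel is defined over $\QQ$. Hence the vector of maximal minors on the rows $B$, multiplied by $\lambda^j$, equals $\xi$ times a primitive integer vector. By B\'ezout's identity, $\xi$ is an algebraic integer. Passing to a conjugate with $|\xi|\ge1$ bounds the primitive vector by $2^\sigma$. Cramer's rule now gives (2).
\end{proof}

Apply Lemma~\ref{lem:minors} to the polynomials $x^\alpha c^i$ with $|\alpha|\le2d+1$ and $i\le k$. Here $\sigma=\Ot(k^2dD\tau)$. The kernel consists of the elements of $\cM(2d+1,k)$ that vanish at all lifted points. Take $n+1$ kernel vectors with random free coordinates, and clear denominators. This gives integer polynomials $g_0,\dots,g_n$ of bit size $\Ot(\sigma)$. The next proposition is the key to testing all of $P_1$ at once.

\begin{proposition}\label{prop:test}
There is an explicit power of two $L=2^{\Ot(k^2dD\tau)}$ with the following property. Let $Y\subset\RR^{n+1}$ be defined by
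\begin{equation}\label{eq:test}
f(x)=0,\qquad g_0(x,z)=0,\qquad L^{16}(g_1^2+\dots+g_n^2)-1=0 .
\end{equation}
If $p\in P_1$ is real and not isolated in $V$, then $Y$ has a bounded connected component on which $L^{-12}\le|x-p|\le r/2$.
\end{proposition}

\begin{proof}
Write $\bg=(g_0,\dots,g_n)$. Before denominators are cleared, $\partial_zg_0(\hat p)$ and $\det\mathrm d\bg(\hat p)$ are multilinear forms in the free coordinates, of degrees $1$ and $n+1$. Both take the value $\pm1$ at the tuple of kernel vectors
\[
\big((z-c(p))h_p,\ (x_1-p_1)h_p,\ \dots,\ (x_n-p_n)h_p\big).
\]
By Lemma~\ref{lem:minors}, we may choose $h_p$ so that this tuple has coordinates $2^{O(\sigma)}$. So each form has a coefficient of modulus at least $2^{-\Ot(\sigma)}$.

For complex $\alpha\ne0$ and $\beta$, at most one integer $\gamma$ satisfies $|\alpha\gamma+\beta|<|\alpha|/2$. Apply this in turn to the variables of the monomial carrying that coefficient. It follows that both forms have modulus at least $2^{-\Ot(\sigma)}$ at the random point. Clearing denominators only increases them.

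We can therefore choose $L\ge\max(4,1/r)$, of the stated size and independent of $p$, such that:
\begin{itemize}
\item $|\partial_zg_0(\hat p)|\ge1/L$ and $\|\mathrm d\bg(\hat p)^{-1}\|\le L$;
\item on the unit ball around $\hat p$, the differential $\mathrm d\bg$ is bounded by $L$ and is $L$-Lipschitz.
\end{itemize}
On the ball $B=\overline B(\hat p,1/(2L^2))$ we then have
\[
|y-\hat p|/(2L)\le|\bg(y)|\le L|y-\hat p|,\qquad|\partial_zg_0(y)|\ge1/(2L).
\]
Hence every zero $(x,z)\in B$ of $g_0$ satisfies $|z-c(p)|\le2L^2|x-p|$. Moreover, over $|x-p|\le L^{-6}$ these zeros form the graph of a continuous function.

By Proposition~\ref{prop:gap}, some path in $V$ runs from $p$ to the sphere $|x-p|=L^{-6}$. Stop it where it first meets this sphere, and lift it to the graph. Along the lift, $|\bg|$ goes from $0$ to at least $L^{-7}/2>L^{-8}$. So $Y$ meets $B$.

Every $y=(x,z)\in Y\cap B$ has $|\bg(y)|=L^{-8}$, hence $L^{-9}\le|y-\hat p|\le2L^{-7}$. Thus $Y$ avoids the boundary of $B$, and has a component inside $B$. On that component, $L^{-12}\le L^{-9}/(1+2L^2)\le|x-p|\le r/2$.
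\end{proof}

\section{Algorithm}\label{sec:algo}

\subsection{General description}

We use two basic subroutines.
\begin{itemize}
\item {\sf Candidates}$(\bg,\ell)$ draws $a$ and returns the polynomials $w,v_i$ attached to $Q(\bg)$ and $\ell$. The form $\ell$ need not be injective on $Q(\bg)$. When $\ell$ is omitted, it is drawn at random, and the output is a parametrization.
\item {\sf RealPoints} approximates the real points of a parametrized set to a given precision.
\end{itemize}
A third subroutine, {\sf IsIsolated}$(P)$, returns $P_0$ and boxes of diameter less than $r$ around the points of $P_1\cap\sZ(\cH)$.

\begin{algorithm}[ht]
\KwData{the polynomial $f$}
\KwResult{a parametrization $\mathfrak P$ and boxes isolating $\sZ(\cH)$}
$\mathfrak P\gets{\sf Candidates}(f,\ell)$, for a random $\ell$ and the format $(4d,\dots,4d)$\;
$P\gets$ the set encoded by $\mathfrak P$; \ $\mathcal B\gets\emptyset$\;
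\While{$P\neq\emptyset$}{
$(P_0,\mathcal B')\gets{\sf IsIsolated}(P)$; \ $\mathcal B\gets\mathcal B\cup\mathcal B'$\;
$\bg\gets$ $n+1$ random integer polynomials of degree at most $d$ vanishing on $P_0$\;
$(w,v_1,\dots,v_n)\gets{\sf Candidates}(\bg,\ell)$\;
$P\gets\{p\in P_0: w(\ell(p))=0\}$\;
}
\Return $(\mathfrak P,\mathcal B)$\;
\caption{{\sf IsolatedPoints}}\label{alg:main}
\end{algorithm}

By Proposition~\ref{prop:sample}, the first set $P$ contains $\sZ(\cH)$, has at most $D$ points, and has height $\Ot(D\tau)$. All later sets are subsets of it defined over $\QQ$, so heights do not grow from round to round. By Proposition~\ref{prop:hilbert}, line~7 keeps every isolated point of $P_0$. Since $\ell$ is injective on $P_0$, Proposition~\ref{prop:hilbert} and Lemma~\ref{lem:sep} show that the new set has at most
\[
|Q(\bg)|\le(4n)^n\rk P_0\le|P|/2
\]
points. So there are at most $1+\log_2D$ rounds, and each isolated point is reported once. By Proposition~\ref{prop:gap}, its box contains no other point of $V$.

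\paragraph*{A variant for small degrees}
After line~1, compute for each real candidate $p$ a dyadic point $\tilde p$ with $|\tilde p-p|<r/4$. By Proposition~\ref{prop:gap}, $p$ is isolated if and only if the system
\[
f=0,\qquad|x-\tilde p|^2-r^2/4=0
\]
has no real solution. After clearing denominators, this system has format $(4d,\dots,4d)$ and bit size $\Ot(dD\tau)$. Its real zero set is bounded, so {\sf Candidates} and {\sf RealPoints} decide whether it is empty.

\subsection{Computation of candidates}\label{ssec:solver}

We keep the notation of Subsection~\ref{ssec:cand}. The admissible branches are computed modulo one prime. Their first few terms are then lifted, which Lemma~\ref{lem:jac} makes possible even when the limits are singular solutions.

Choose a random linear form $u$. It separates the solutions at $t=0$ and the points of $Q(\bg)$. It also satisfies $\ord u(y)=\ord y$ and $\ord u(y-y')=\ord(y-y')$ for all branches $y,y'$. Put $u_j=\sum_yy_j\chi_u/(T-u(y))$, so that $y_j=(u_j/\chi_u')(u(y))$. By \eqref{eq:root}, $\chi_u$ and the $u_j$ are integer polynomials of degree at most $\Delta$ in $t$.

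Choose a random prime $\pi>\Delta^2$. It divides none of the following nonzero integers, which have $(\Delta\sigma)^{O(1)}$ bits:
\begin{itemize}
\item the constant and leading coefficients, with respect to $t$, of the discriminant of $\chi_u$;
\item the leading coefficients, with respect to $t$, of the nonzero coefficients of $\chi_h(T)$, for $h=u$, $h=g_i$ and $h=t^m\det J$;
\item the leading coefficient and discriminant of the primitive square-free integer polynomial with roots $u(Q(\bg))$.
\end{itemize}

The next lemma is a form of the good reduction of Puiseux series; compare \cite{PR}. Let $\mathbb W$ be the ring of Witt vectors of $\overline{\FF}_\pi$.

\begin{lemma}\label{lem:good}
All branches have coordinates in $\mathbb W[[\eps^{1/\Delta!}]][1/\eps]$. Reduction modulo $\pi$ maps them bijectively to the branches in characteristic $\pi$. It preserves the orders of $u(y)$, $u(y-y')$, $g_i(y)$ and $\det J(y)$.
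\end{lemma}

\begin{proof}
The discriminant of $\chi_u$ is a unit of $\mathbb W[[\eps]][1/\eps]$. So $\chi_u$ defines a finite \'etale cover of this ring, of degree $\Delta<\pi$. By Abhyankar's lemma \cite[XIII, \S5]{SGA}, such a cover splits after adjoining $\eps^{1/\Delta!}$. The differences of the roots are units, so the coordinates $y_j$ lie in the same ring. A unit of that ring is a power of $\eps^{1/\Delta!}$ times a unit of $\mathbb W[[\eps^{1/\Delta!}]]$. This gives the bijection and the claim on $u(y-y')$.

For each $h$ in the list above, reduction preserves the Newton polygon of $\chi_h$, hence the multiset of the orders of the $h(y)$. Reduction cannot decrease any of these orders, so it preserves each of them.
\end{proof}

Let $j_0=\Ot(\Delta\sigma)$ be such that precision $\pi^{2^{\lceil\log_2 j_0\rceil}}$ suffices to reconstruct the rational output. Put $n_0=m\lceil\log_2j_0\rceil+1=\Ot(1)$.

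\emph{Step 1.} Compute $\chi_u$ and the $u_j$ modulo $\pi$, by Newton lifting in $t$ \cite{GLS} from the solutions $x_j^{e_j-1}=a_j$ at $t=0$.

\emph{Step 2.} Compute the rational Puiseux expansions of the bounded roots of $\chi_u$ modulo $\pi$, and substitute them into $u_j/\chi_u'$. Each expansion has the form
\[
\eps=\bar\gamma s^\iota,\qquad\bar y\in\FF[[s]]^m,\qquad[\FF:\FF_\pi]=\varphi .
\]
It accounts for $\iota\varphi$ branches, so $\sum\iota\varphi\le\Delta$. Compute $\bar y$ modulo $s^{\iota n_0}$, and keep only the admissible expansions. Among those for which $u(\bar y(0))$ has the same minimal polynomial, keep one.

\emph{Step 3.} Let $R$ be the unramified extension of $\ZZ_\pi$ with residue field $\FF$, and lift $\bar\gamma$ to $\gamma\in R$. By Lemma~\ref{lem:good}, $\bar y$ is the reduction of a unique branch $y^*$ with $\eps=\gamma s^\iota$, and this branch is admissible. By uniqueness, $y^*$ is fixed by the automorphisms over $R[[s]]$. Hence $y^*\in R[[s]]^m$. By Lemmas~\ref{lem:jac} and~\ref{lem:good}, $\det J(y^*)$ is $s^\nu$ times a unit, with $\nu\le m\iota$.

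Suppose that we know $y\equiv y^*$ modulo $(\pi^j,s^N)$. Modulo $(\pi^{2j},s^N)$, write $y=y^*+\pi^jb$. Then $E(y)\equiv\pi^jJ(y)b$, so
\[
\det J(y)\cdot b\equiv\operatorname{adj}J(y)\cdot\pi^{-j}E(y)\pmod{(\pi^j,s^N)}.
\]
This determines $b$ modulo $(\pi^j,s^{N-\nu})$, hence $y^*$ modulo $(\pi^{2j},s^{N-\nu})$. Start from $j=1$ and $N=\iota n_0$. After $\lceil\log_2j_0\rceil$ steps, we know $q=y^*(0)$ to the required precision.

\emph{Step 4.} The Frobenius orbits of the points $q$ partition $Q(\bg)$. The size $\varphi'$ of an orbit is the degree of the minimal polynomial found in Step~2. For $h\in\{1,x_1,\dots,x_m\}$ and $i\le\varphi'$, the sum of $h\ell^i$ over the orbit is
\[
(\varphi'/\varphi)\operatorname{Tr}_{R/\ZZ_\pi}\big(h(q)\ell(q)^i\big).
\]
Newton's identities turn these sums into the polynomials $w,v_i$ of the orbit. Combine the orbits with a product tree, and apply rational reconstruction.

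\subsection{Description of {\sf IsIsolated}}\label{ssec:isisolated}

Let $(\ell,w,v_1,\dots,v_n)$ parametrize $P$, and identify the functions on $P$ defined over $\QQ$ with $A=\QQ[T]/(w)$. Draw $c$ as in Subsection~\ref{ssec:ident}.

\emph{Splitting $P$.} Let $U\subset A$ be the image of $\cM(2d,k-1)$ under $z\mapsto c$. Let $U^\perp$ be its orthogonal for the trace form. A point is separated exactly when every element of $U^\perp$ vanishes at it. So the factor $w_1$ of $w$ that encodes $P_1$ is the gcd of $w$ and $U^\perp$.

This computation involves only minors and subresultants with $(n^nD\tau)^{O(1)}$ bits, so it can be done modulo a random prime. Hensel lifting then gives $w=w_0w_1$. The other polynomials attached to $P_0$ are $v_i/w_1\bmod w_0$, and symmetrically for $P_1$. Line~7 of Algorithm~\ref{alg:main} is carried out in the same way, from a modular gcd.

\emph{Interpolation.} To compute a kernel vector as in Lemma~\ref{lem:minors}, choose a random prime $\pi$ and a power $\pi^j$ with $\Theta(\sigma)$ bits, large enough for rational reconstruction. Write the $\phi_i$ in the monomial basis of $A$ modulo $\pi^j$. Find a maximal invertible submatrix modulo $\pi$, and draw the free coordinates. Solve for the other coordinates by $\pi$-adic lifting \cite{Dixon}, and reconstruct them. This gives the polynomials $g_0,\dots,g_n$ of Proposition~\ref{prop:test}. It also implements line~5.

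\emph{The test.} The system \eqref{eq:test} has format $(32d+16,\dots,32d+16,16k)$. Run {\sf Candidates} on it, and call the result $Q$. Approximate the real points of $Q$ and of $P_1$ within $L^{-14}$.

Let $p\in P_1$ be real. If $p$ is not isolated, Propositions~\ref{prop:sample} and~\ref{prop:test} give a real point $(x,z)\in Q$ with $L^{-12}\le|x-p|\le r/2$. If $p$ is isolated, Proposition~\ref{prop:gap} shows that no real point of $Q$ has $0<|x-p|\le r$. The approximations distinguish these two cases, and also provide the boxes.

\subsection{Description of {\sf RealPoints}}\label{ssec:real}

The input is a parametrization of $N$ points with bit size at most $H$, and the required precision is $2^{-H}$. The point of the procedure is that few roots need a high precision.

Choose a random integer $t_0$. It is at distance at least $1$ from every root of $w$. Substitute $t_0+1/(4T)$ for $T$, and enlarge $H$ to $\Ot(H+N)$. We may then assume the following.
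\begin{itemize}
\item The polynomial $w$ is monic, and its roots satisfy $2^{-H}\le|\theta|\le1/4$. Real points correspond to real roots.
\item The coordinates of the points are $A_i(\theta)/(\theta w'(\theta))$, where $\deg A_i<N$ and $\|A_i\|_1\le2^H$. The polynomials $w,A_i$ have a common denominator at most $2^H$.
\item $H$ exceeds a large constant times $N\log(2N)$.
\end{itemize}

Put $\mu(\theta)=-\log_2|w'(\theta)|\ge0$. A root $\theta$ is at distance at least $2^{-\mu(\theta)}$ from the others. The discriminant gives $\sum_\theta\mu(\theta)\le2NH$. For a set $\mathcal A$ of roots, put $w_{\mathcal A}=\prod_{\theta\in\mathcal A}(T-\theta)$. If $\theta$ is the element of $\mathcal A$ nearest to $\zeta\in\CC$, then $|\zeta-\theta'|\ge|\theta-\theta'|/2$ for all $\theta'\in\mathcal A$. Therefore
\begin{equation}\label{eq:near}
|w_{\mathcal A}(\zeta)|\ge2^{-N-\mu(\theta)}|\zeta-\theta|.
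\end{equation}

We run stages $b=H,2H,4H,\dots$ with the following invariant. There is a set $\mathcal A$ of at most $4NH/b$ unfinished roots. All other roots have $\mu\le b$. We know a monic $q$ of degree $|\mathcal A|$ with $\|q-w_{\mathcal A}\|_1\le2^{-10b}$. At first $\mathcal A$ is the set of all roots.

\emph{Refinement.} Consider the polynomial $q^8+2^{-b}(w\bmod q^8)$. It is monic and has its roots in the unit disk, because quotient and remainder have norm $2^{O(N)}$. Pan's algorithm gives a product $F=\prod_j(T-z_j)$ within $2^{-40b}$ of it.

Suppose that $|q(\zeta)|\le2^{1-5b}$. Then $|\zeta|\le1/2$ and $|w_{\mathcal A}(\zeta)|\le2^{2-5b}$. A finished root $\theta$ has $|w_{\mathcal A}(\theta)|\ge|w'(\theta)|\ge2^{-b}$, so $|\zeta-\theta|\ge2^{-b}/(2N)$. Applying \eqref{eq:near} to the finished roots gives $|(w/w_{\mathcal A})(\zeta)|\ge2^{-3b}$. Also $|F(\zeta)-2^{-b}w(\zeta)|\le2^{-40b+O(N)}$. Hence
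\[
\big|2^bF/w-1\big|\le2^{-31b+O(N)}\qquad\text{wherever}\qquad2^{-5b}\le|q|\le2^{1-5b}.
\]
In particular no $z_j$ lies in this zone, so approximate values of $q$ tell which $z_j$ lie in $\Omega=\{|q|<2^{-5b}\}$. Keep only those, and let $q^*$ be the monic polynomial with these roots.

The roots of $w$ in $\Omega$ are the elements of $\mathcal A$. By Rouch\'e's theorem, $\deg q^*=|\mathcal A|$. For $|z|=1$, the argument principle and integration by parts give
\[
\log\frac{q^*(z)}{w_{\mathcal A}(z)}=\frac1{2\pi\mathrm i}\oint_{\partial\Omega}\frac{\log(2^bF/w)(\zeta)}{z-\zeta}\,\mathrm d\zeta .
\]
(In this formula $\pi$ is the real number.) The curve $\partial\Omega$ has degree at most $2N$ and lies in the unit disk, so its length is $O(N)$ by Crofton's formula. Thus $\|q^*-w_{\mathcal A}\|_1\le2^{-30b}$.

\emph{Selection.} Evaluate $w'$ at the $z_j$ within $2^{-3b}$. Select $z_j$ if the computed value has modulus at least $2^{-3b/2}$.

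We have $|w(z_j)|\le2^{-30b}$, and there is always a root within $N|w(z_j)/w'(z_j)|$ of $z_j$. So a selected $z_j$ is within $2^{-28b}$ of a root $\theta$. This root lies in $\mathcal A$ and has $\mu(\theta)\le2b$. Conversely, let $\theta\in\mathcal A$ have $\mu(\theta)\le2b$. By \eqref{eq:near} and Rouch\'e's theorem, the disk of radius $2^{-27b}$ around $\theta$ contains exactly one $z_j$. This $z_j$ is selected if $\mu(\theta)\le b$.

The selected $z_j$ therefore approximate distinct roots, which we declare finished. Such a root is real if and only if $|\operatorname{Im}z_j|\le2^{-27b}$. Evaluating $A_i/(Tw')$ at $z_j$ gives the coordinates within $2^{-H}$.

The remaining roots have $\mu>b$, so there are at most $2NH/b$ of them. Take as the new $q$ the product of the unselected factors $T-z_j$, rounded to $O(b)$ bits. Dividing $q^*$ and $w_{\mathcal A}$ by their finished factors, on the unit circle, shows that its error is at most $2^{-27b+O(N)}\le2^{-20b}$. This is the invariant for $2b$. The procedure ends after $O(\log N)$ stages.

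\section{Complexity analysis}\label{sec:cost}

We count bit operations on a random access machine. The constant $\delta>0$ is arbitrary, so we freely replace multiples of $\delta$ by $\delta$. Besides standard fast arithmetic \cite{GG}, we use the following results.

\begin{itemize}
\item[(a)] \cite{BGGKU}. If $d_0$ is large enough in terms of $\delta$, a polynomial over $\FF_\pi$ in any number $\mu$ of variables, with partial degrees less than $d_0$, can be evaluated at $N$ points in time $(d_0^\mu+N)^{1+\delta}(\mu d_0\log\pi)^{O(1)}$.
\item[(b)] \cite[Section 7]{KU}. Let $\phi$ be monic of degree $N$ over $\ZZ/\pi^j$, with $\pi>N^2$. The values of a linear form on the first $N$ powers of an element of $(\ZZ/\pi^j)[T]/(\phi)$ can be computed in time $(Nj\log\pi)^{1+\delta}$.
\item[(c)] \cite[Theorem 1]{PW}. Let $F\in\FF_\pi[\eps,T]$ be primitive and separable in $T$, with partial degrees at most $\Delta<\pi$. The singular parts of its Puiseux expansions above $\eps=0$ can be computed in an expected $\Ot(\Delta^3)$ operations in $\FF_\pi$.
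\item[(d)] \cite[Theorem 2.1.1]{Pan}. A monic polynomial of degree $N$ with roots in the unit disk can be approximated within $2^{-b}$ by a product of linear factors in time $\Ot(Nb)$, for $b\ge N\log N$. Approximate multiplication, division and multipoint evaluation in the unit disk have the same cost \cite{Sch}.
\end{itemize}

\paragraph{Evaluation at high precision}
The next lemma applies the reduction of \cite{KU} to the binary digits of the data.

\begin{lemma}\label{lem:eval}
Fix $d_0$ as in {\rm(a)}. Let $h\in\ZZ[X_1,\dots,X_\mu]$ have partial degrees less than $d_0$ and bit size at most $\sigma$. Its values at integer points of bit sizes at most $b_1,b_2,\dots$, where all $b_i\ge\sigma$, can be computed in time $O((d_0^\mu\sigma+\sum_ib_i)^{1+\delta})$.
\end{lemma}

\begin{proof}
Expand the coefficients in binary, and expand the exponents of $2$ in base $d_0$. This gives $h=h^*(X,2,2^{d_0},2^{d_0^2},\dots)$. Here $h^*$ has coefficients in $\{0,\pm1\}$, partial degrees less than $d_0$, and $\mu^*$ variables, with $d_0^{\mu^*}\le d_0^{\mu+1}\sigma$. In particular $\mu^*=\Ot(1)$.

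Write each argument of $h^*$ at the $i$-th point as the value at $Y=2$ of a polynomial in $Y$, of degree at most $b_i$ and with coefficients in $\{0,\pm1\}$. Substituting these polynomials into $h^*$ yields a polynomial of degree $\Ot(b_i)$, whose coefficients have $\Ot(1)$ bits. It is determined by $\Ot(b_i)$ values modulo a prime with $\Ot(1)$ bits. One call to (a) gives these values for all $i$. Interpolate, and set $Y=2$.
\end{proof}

Since $h$ has total degree $\Ot(1)$, Kronecker substitution extends the lemma to points whose coordinates are integer polynomials in two variables. The quantity $b_i$ is then their dense size, counting at least $\sigma$ bits per coefficient. Polynomials of larger degree are brought to the required form by introducing variables for the powers $x_j^{d_0^i}$.

\paragraph{Complexity of {\sf Candidates}}
We show that the cost is
\begin{equation}\label{eq:cand}
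O\big((\Delta^3+\Delta^2\sigma)^{1+\delta}\big).
\end{equation}

The polynomial $G$ has at most $\prod(e_j/2+1)\le\Delta$ monomials. In Step~1, linear algebra parametrizes the solutions at $t=0$. The lifting then takes $\Ot(\Delta)$ operations in an algebra of dimension $O(\Delta^2)$ over $\FF_\pi$. The total is $\Ot(\Delta^3)$.

In Step~2, scale $\chi_u$ to be primitive in $\eps$. The singular parts, including the factorizations that define their residue fields, cost $\Ot(\Delta^3)$ by (c). By Lemma~\ref{lem:jac}, $\chi_u'$ has order at most $m\Delta$ at a bounded root. So Newton's iteration and the substitution into $u_j/\chi_u'$ need only $\eps$-adic precision $O(m\Delta+n_0)$. With Horner's rule, they cost $\Ot(\iota\varphi\Delta^2)$ for one expansion, and $\Ot(\Delta^3)$ in all.

In Step~3, the rings $R[s]/(\pi^j,s^N)$ have total bit size $\Ot(\Delta j_0)=\Ot(\Delta^2\sigma)$. It remains to evaluate the first and second derivatives of $G$ in all these rings. Call $x_j$ small if $e_j<d_0^{1/\delta}$. The total degree of $G$ in the small variables is bounded, so only $m^{O(1)}$ monomials in them occur. Their coefficients are polynomials in the other variables. For these, introducing the powers $x_j^{d_0^i}$ gives $d_0^\mu\le\prod d_0(e_j-1)\le\Delta^{1+2\delta}$. Compute the powers in each ring, lift them to bivariate integer polynomials, apply Lemma~\ref{lem:eval}, and reduce. This costs $(\Delta^2\sigma)^{1+\delta}$.

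By (b), Step~4 obeys the same bound. This proves \eqref{eq:cand}.

\paragraph{Complexity of {\sf RealPoints}}
Stage $b$ reduces the fixed polynomials $w,w',A_i$ modulo $q^8$ or modulo the $T-z_j$, to $O(b)$ bits. These moduli are monic, have their roots in the unit disk, and have total degree $O(|\mathcal A|)$.

For each modulus, compute the remainders of the $T^{d_0^i}$ to $\Ot(b)$ bits by repeated squaring. They have norm $2^{O(N)}$. Clear denominators, treat $\sqrt{-1}$ as a second variable, and apply Lemma~\ref{lem:eval} to each of the $\Ot(1)$ homogeneous components of the rewritten polynomial. The result has degree $\Ot(1)$ times that of the modulus, and we reduce it once more. Errors are amplified by at most $2^{\Ot(H)}$, which the working precision covers.

These reductions cost $(NH+|\mathcal A|b)^{1+\delta}$. By (d), the rest of the stage costs $\Ot(|\mathcal A|b)$. Since $|\mathcal A|b\le4NH$, the procedure takes time $(N(N+H))^{1+\delta}$ in terms of its original input. On the output of {\sf Candidates}, with precision $2^{-\Ot(\Delta\sigma)}$, this is within \eqref{eq:cand}.

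\paragraph{Complexity of Algorithm~\ref{alg:main}}
Consider one round, and put $\sigma=\Ot(k^2dD\tau)$. The interpolation matrices have at most $D$ rows and at most $M=(k+1)D$ columns.

Elimination modulo a prime costs $\Ot(MD^2)$, and Hensel lifting of the factors costs $\Ot(D^2\tau)$. Building a matrix modulo $\pi^j$ takes $\Ot(M)$ products in $A$, hence time $\Ot(MD\sigma)$. To solve a system modulo $\pi^j$, solve it to half the precision, compute the residual, and solve again to half the precision. Each level of this recursion costs $\Ot(MD\sigma)$.

The two calls to {\sf Candidates} have bit size $\Ot(\sigma)$ and
\[
\Delta\le16k(32d+16)^n=n^{O(n)}d^n .
\]
Comparing the real points of $P_1$ with those of $Q$ costs $\Ot(D\Delta\sigma)$. As $\sigma=n^{O(n)}d^{n+1}\tau$ up to logarithmic factors, \eqref{eq:cand} bounds the cost of the round by
\[
\big(n^{O(n)}d^{3n+1}\tau\big)^{1+\delta}.
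\]
There are $O(\log D)$ rounds, and line~1 is no more expensive than one of them.

The variant for small degrees makes at most $D+1$ calls to {\sf Candidates} and {\sf RealPoints}, with $\Delta\le D$ and bit size $\Ot(dD\tau)$. By \eqref{eq:cand}, it costs $(dD^4\tau)^{1+\delta}$, and $dD^4\le(4d)^{4n+1}$.

Run whichever algorithm has the smaller bound, and stop it if it exceeds a suitable multiple of that bound. This proves Theorem~\ref{thm:main}. \qed

\section{What remains open}\label{sec:open}

We have not shown that the exponent $3n$ is optimal. The size of a parametrization suggests $2n$ as the target. Indeed, take an even $d$, an integer $\tau_0\ge\log(nd)$, and
\[
f=\sum_{i=1}^n\prod_{j=1}^{d/2}(x_i-2^{\tau_0}j)^2 .
\]
This polynomial has bit size $O(d\tau_0)$ and $N=(d/2)^n$ real zeros, all isolated. In any parametrization of these points, the roots of $w$ are distinct multiples of $2^{\tau_0}$. So the coefficient of $T^{N-j}$ is divisible by $2^{j\tau_0}$, and no two consecutive coefficients vanish. Thus $w$ has $\Omega((d/2)^{2n}\tau_0)$ bits.

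Our method cannot close this gap, since the parametrization computed for \eqref{eq:test} may itself have about $d^{3n}\tau$ bits. We also do not know whether the factor $n^{Cn}$ can be replaced by $2^{O(n)}$. The algorithms have not been implemented, and we make no claim about their practical speed.

\end{document}
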